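\documentclass[12pt]{iopart}

\begin{document}
\def\ee{\varepsilon}
\def\sh{\mathop{\rm sinh}\nolimits}
\def\ch{\mathop{\rm cosh}\nolimits}

\title[]{Two-sided bounds on the van der Waals and Casimir interactions
between atoms and carbon nanotubes with any number of walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free energy of an atom near a nanotube with $N$ discrete walls is
proved to lie between the free energies for two macroscopic shells, up to
a small explicit curvature correction. This holds for every $N\geq 1$, at
any temperature, with retardation and without the proximity force
approximation. The error of the description by graphite permittivities is
bounded uniformly in $N$ and in the tangential permittivity, with a leading
coefficient that is optimal for sheets in vacuum. The shell should have the
thickness $Ns$, where $s$ is the wall spacing. For plane plasma sheets in
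the nonretarded regime, the relative error at separations $a\gg s$ is then
$7s/(24Na)$, whereas the previously used thickness $(N-1)s$ leaves a finite
error of 29\% for two walls and 18\% for three.
\end{abstract}

\section{Introduction}

Dispersion forces govern the physisorption of gases on carbon
nanostructures and the trapping and scattering of cold atoms near them.
They are usually calculated from the Lifshitz theory \cite{book}, in which
a body is specified by its dielectric permittivity. A nanotube, however,
may consist of only a few atomic layers, so the accuracy of this
description needs to be established.

In \cite{BKM05} a multiwalled nanotube was treated as a uniaxial graphite
shell within the proximity force approximation (PFA). Single-walled
nanotubes were treated in the same approximation as plasma sheets
\cite{BGKM,BKM07} and later by the Dirac model \cite{Churkin}.
Klimchitskaya, Blagov and Mostepanenko \cite{KBM} compared computations for
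a plasma sheet and for graphite shells of thickness $(N-1)s$, where $N$ is
the number of walls and $s=0.34\,$nm. They concluded that the permittivity
of graphite may be used starting from two or three walls. The comparison
was made within the PFA, used different material data for the two bodies,
and gave no error estimate.

Exact potentials are known for an ideal-metal cylinder \cite{Bezerra} and
for a single conducting wall \cite{Fermani}. In plane geometry, the
interaction of an atom with an anisotropic slab was found in \cite{EZ} and
with $N$ conducting sheets in \cite{KKW}. The passage from a slab to one
sheet was studied in \cite{Parashar}, and its accuracy for normally incident
light in \cite{LH}. In \cite{MMM} the fields in a stack of sheets with
bounded material parameters were proved to converge weakly to those in a
homogeneous medium as the spacing tends to zero. In \cite{Venk} the
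positivity of the scattering operator was used to bound the force by a
quantity independent of the shape of the body. We know of no earlier bound
on the error made in the dispersion interaction when a finite number of
walls is replaced by a continuum.

In this paper we obtain such bounds directly from the Maxwell equations.
We enclose the free energy for an $N$-walled nanotube between those for two
macroscopic shells (Section 2, equation (\ref{main})). We then estimate the
width of this interval at any radius (Section 3, equations (\ref{err1}) and
(\ref{err2})). For walls of negligible curvature we find explicit error
bounds, determine their dependence on $N$, and show that the thickness
$(N-1)s$ must be corrected (Section 4). Section 5 summarizes the results
and their limitations.

\section{Comparison of a nanotube having discrete walls with two
continuous shells}

We use cylindrical coordinates $(\rho,\varphi,z)$ and Gaussian units. The
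walls have the radii $R_j=R-(j-1)s$, $j=1,\ldots,N$, with $R_N>h\equiv s/2$.
Each wall is a sheet with the tangential polarizability $\lambda/(4\pi)$ per
unit area. Its normal response is spread over a layer of thickness $s$, so
that the normal permittivity is $\ee_n$ in the region $\Sigma$ defined by
$R_N-h<\rho<R+h$, and unity elsewhere. An infinite stack of such walls is a
uniaxial crystal with the permittivities
\begin{equation}
\ee_t=1+\lambda/s \qquad \mbox{and} \qquad \ee_n .
\end{equation}
These are arbitrary passive response functions, i.e., at the frequency
${\rm i}\xi$ they are not less than unity and do not increase with $\xi$.
Sheets in vacuum correspond to $\ee_n=1$. The plasma sheet of \cite{KBM},
with the wave number $K$, has $\lambda=2Kc^2/\xi^2$.

We compare three bodies with this same normal permittivity and with the
tangential permittivity $1+\mu(\rho)$, where
\begin{eqnarray}
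&&\mu^N=\lambda\sum_{j=1}^N\delta(\rho-R_j),\qquad
\mu^+=\frac{\lambda}{s}\,{\bf 1}_{\Sigma},\nonumber\\
&&\mu^-=\frac{\lambda}{s}\,{\bf 1}_{[R_N,R]}
+\frac{\lambda}{2}\left[\delta(\rho-R)+\delta(\rho-R_N)\right].
\label{mu}
\end{eqnarray}
Here, ${\bf 1}$ denotes an indicator function. The first body is the
nanotube. The second is a homogeneous graphite shell of thickness $Ns$.
The third is a shell of thickness $(N-1)s$ with half a wall on each surface.

An isotropic ground-state atom or molecule with the polarizability $\alpha$
is placed at $\rho_a=R+a$, $a>h$. As in \cite{KBM}, the free energy and the
force are written as ${\cal F}=-C_3/a^3$ and $F=-C_F/a^4$. To first order in
$\alpha$ one has \cite{book}
\begin{equation}
{\cal F}=-k_BT{\sum_{l\geq 0}}^{\prime}\alpha({\rm i}\xi_l)\,G({\rm i}\xi_l),
\qquad \xi_l=2\pi k_BTl/\hbar .
\label{free}
\end{equation}
Here, $G$ is the field scattered back to a unit dipole, projected on the
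dipole and summed over three orthogonal orientations. The term $l=0$ has
the weight $1/2$ and is understood as the limit $\xi\to 0$. It is therefore
enough to consider $\kappa=\xi/c>0$.

We expand the incident field ${\bf E}_0$ of the dipole and the total field
${\bf E}$ in the modes ${\rm e}^{{\rm i}m\varphi+{\rm i}kz}$. Reciprocity and
the Parseval identity give
\begin{equation}
G=\pi\sum_{\rm orientations}\,\sum_{m}\int{\rm d}k\,g,\qquad
g=\int\rho\,{\rm d}\rho\;{\bf E}_0^{*}\cdot(\hat\ee-1){\bf E}.
\label{G}
\end{equation}
For one mode we introduce the two-component vectors
$y=\sqrt{\rho}\,(E_\varphi,E_z)$, $p=(m/\rho,k)$, $\bar p=(-k,m/\rho)$ and
the notations
\begin{eqnarray}
&&q^2=\kappa^2+|p|^2,\qquad J={\rm diag}(1,0),\qquad S={\rm diag}(1,-1),
\nonumber\\
&&\Pi=pp^T/\ee_n,\qquad A=\kappa^2+\Pi,\qquad
B=1+\bar p\bar p^T/\kappa^2 .
\end{eqnarray}
Outside $\Sigma$ the matrix $A$ takes its vacuum value $A_0=\kappa^2+pp^T$.
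The Maxwell equations follow from the density
$\rho\,(|\nabla\times{\bf E}|^2/\kappa^2+{\bf E}^{*}\cdot\hat\ee{\bf E})$.
With $\sqrt{\rho}E_\rho=-{\rm i}e$ and $\eta=y'+Sy/(2\rho)$, where the prime
is ${\rm d}/{\rm d}\rho$, this density is
\begin{equation}
|\eta-pe|^2/\kappa^2+\ee_ne^2+y\cdot(B+\mu)y .
\label{dens}
\end{equation}
The minimum of the first two terms over $e$ is $\eta\cdot A^{-1}\eta$, and
the equations become
\begin{equation}
\eta=Aw,\qquad w'=\frac{Sw}{2\rho}+(B+\mu)y,\qquad \ee_ne=p\cdot w .
\label{ode}
\end{equation}
They are real, so the real and imaginary parts of the amplitudes can be
treated separately.

We first represent $g$ as a minimum, using the classical Jacobi
substitution. Let the columns of $Y(\rho)$ be two independent vacuum
solutions regular on the axis (see (\ref{sol})). For such solutions $w=Zy$
and $\eta=Xy$, where $X=A_0Z$. The matrix $Z$ is symmetric because the
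Wronskian vanishes on the axis, and by (\ref{ode}) it obeys
$Z'=B-ZA_0Z+(SZ+ZS)/(2\rho)$. For an arbitrary function $y=Yv$ put
$\zeta=\eta-Xy=Yv'$. The equation for $Z$ then gives
\begin{equation}
\eta\cdot A_0^{-1}\eta+y\cdot By-(y\cdot Zy)'
=\zeta\cdot A_0^{-1}\zeta\equiv{\cal K}.
\label{jac}
\end{equation}
We define ${\cal J}[y]=Q+M$, where
\begin{equation}
\fl
Q=\int_0^\infty\left[{\cal K}+\eta\cdot(A^{-1}-A_0^{-1})\eta\right]{\rm d}\rho,
\qquad M=\int f\mu\,{\rm d}\rho,\qquad f=|y|^2 .
\end{equation}
All terms are nonnegative, and $Q$ is the same functional for the three
bodies.

Let the incident wave be $y_0=Yv_0$ with a constant $v_0$. For the total
field $y=Yv$, the vector $v$ is constant near the axis and tends to $v_0$ at
infinity. Take any $\tilde y=Y\tilde v$ with $\tilde v$ constant near the
axis. By (\ref{ode}) and (\ref{jac}), the integrand of the bilinear form
${\cal J}(y,\tilde y)$ equals $(\tilde v\cdot j)'$, where $j=Y^T(w-Zy)$. The
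vector $j$ vanishes near the axis and is constant outside the body. Hence
${\cal J}(y,\tilde y)=\tilde v(\infty)\cdot j(\infty)$.

It follows that $y$ minimizes ${\cal J}$ at a fixed $v(\infty)$, and that
${\cal J}[y]={\cal J}(y,y_0)$. For the incident wave $\zeta_0=0$ and
\[
\eta_0\cdot(A^{-1}-A_0^{-1})\eta=w_0\cdot(A_0-A)w=(\ee_n-1)e_0e .
\]
So ${\cal J}(y,y_0)$ coincides with $g$ in (\ref{G}), and
\begin{equation}
g=\min\left\{{\cal J}[Yv]:\ v(\infty)=v_0\right\}.
\label{var}
\end{equation}
In particular, $g$ increases with $\mu$ and with $\ee_n$.

The central observation is that $f$ is almost convex in $\Sigma$ for any
solution of (\ref{ode}). From $\Pi'=-(J\Pi+\Pi J)/\rho$ and $S=2J-1$ one finds
\[
\eta'=\frac{S\eta}{2\rho}-\frac{2J\Theta\eta}{\rho}+A(B+\mu)y,\qquad
\Theta=\Pi A^{-1},\qquad 0\leq\Theta\leq 1 .
\]
Differentiating $f'/2=y\cdot\eta-y\cdot Sy/(2\rho)$, we obtain, in the sense
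of distributions,
\begin{equation}
\fl
\frac{f''}{2}=|\eta|^2-\frac{\eta\cdot n}{\rho}+\frac{y_\varphi^2}{\rho^2}
+y\cdot ABy+\mu\,y\cdot Ay,\qquad n=Sy+2\Theta Jy .
\label{fpp}
\end{equation}
Both $A$ and $AB=\kappa^2+\Pi+\bar p\bar p^T$ are symmetric and lie between
$0$ and $q^2$. Furthermore, $|n|\leq|y|+2|y_\varphi|$, so that
$|n|^2\leq 5f+4y_\varphi^2$. Minimizing (\ref{fpp}) over $\eta$, we arrive at
\begin{equation}
f''\geq-\frac{5f}{2\rho^2}.
\label{conv}
\end{equation}
The constant does not depend on the mode, the frequency or the material.

For a given $f$, the quantities $M^N$, $M^+$ and $M^-$ are related as in the
midpoint and trapezoidal quadrature rules. Let $d(\rho)$ be the distance to
the nearest wall. Two integrations by parts give
\begin{equation}
M^+-M^N=\lambda\int_\Sigma W_1f''{\rm d}\rho,\qquad
M^N-M^-=\lambda\int_{R_N}^{R}W_2f''{\rm d}\rho,
\label{peano}
\end{equation}
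where $W_1=(h-d)^2/(2s)$, and $W_2=d(s-d)/(2s)$ on $[R_N,R]$ and zero
elsewhere. The sum $W=W_1+W_2$ equals $s/8$ on $[R_N,R]$. Since $h<R_N$, in
all of $\Sigma$ it obeys
\begin{equation}
W\leq\frac{s}{8}\min\left(1,\frac{\rho^2}{R_N^2}\right).
\label{W}
\end{equation}
Equations (\ref{conv})--(\ref{W}) lead to the following form of the
Hermite--Hadamard inequality \cite{NP}:
\begin{equation}
(1-\Delta)M^-\leq M^N\leq(1+\Delta)M^+,\qquad
\Delta=\frac{5s^2}{16R_N^2}.
\label{HH}
\end{equation}

Now we use the total field for one body as a trial function in (\ref{var})
for another. The field for the homogeneous shell gives
$g^N\leq Q+M^N\leq(1+\Delta)g^+$. The field for the nanotube gives
$(1-\Delta)g^-\leq(1-\Delta)(Q+M^-)\leq g^N$ if $\Delta<1$; otherwise this
bound is trivial. All weights in (\ref{free}) and (\ref{G}) are positive.
Thus,
\begin{equation}
(1-\Delta)\,C_3^-(a,T)\leq C_3^N(a,T)\leq(1+\Delta)\,C_3^+(a,T)
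\label{main}
\end{equation}
for all $N\geq 1$, $a>h$ and $T$. For a three-walled nanotube with $R=5\,$nm,
the correction $\Delta$ is below 0.2\%.

The shell used in \cite{KBM} is obtained from the body $\mu^-$ by removing
the two half-walls and the normal response outside $[R_N,R]$. By
(\ref{var}), its exact coefficient $C_3$ never exceeds the lower coefficient
$C_3^-$.

\section{Accuracy of the macroscopic description at an arbitrary radius}

To estimate the width of the interval (\ref{main}), we need some properties
of the regular vacuum solutions. Take $m\geq 0$ without loss of generality
and put
\[
\beta^2=k^2+\kappa^2,\qquad L=q\rho,\qquad
\nu=\beta\rho\,I_m'(\beta\rho)/I_m(\beta\rho),\qquad \sigma=m/\nu ,
\]
where $I_m'$ is the derivative with respect to the argument. The two
solutions are
\begin{equation}
\fl
({\rm i}E_\rho,E_\varphi,E_z)=\frac{I_m}{\rho}\,(m,\nu,0),\qquad
({\rm i}E_\rho,E_\varphi,E_z)=\frac{I_m}{\rho}\,(k\nu,km,\beta^2\rho).
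\label{sol}
\end{equation}
They are eigenvectors of $X$, and one finds
\begin{equation}
\rho X=\left(\begin{array}{cc}L^2/\nu&X_*\\0&\nu\end{array}\right),\qquad
X_*=-\frac{\sigma k\,(L^2-\nu^2)}{\beta^2\rho}.
\end{equation}
We use the inequalities \cite{Amos}
\[
\frac{x}{m+1+\sqrt{x^2+(m+1)^2}}\leq\frac{I_{m+1}(x)}{I_m(x)}
\leq\frac{x}{m+\sqrt{x^2+m^2}},\qquad x>0 .
\]
They give $m\leq\nu\leq L$ and $L^2-\nu^2\leq 2(\nu-m)$. Since
$\beta\rho\geq(\nu^2-m^2)^{1/2}$, it follows that
\[
\frac{L^2}{\nu}\leq L+2(1-\sigma),\qquad
|X_*|\leq 2\sigma\sqrt{\frac{1-\sigma}{1+\sigma}}\leq\min(2\sigma,1).
\]
Therefore $\|X\|\leq q+2/\rho$.

With the notation $\Lambda(\rho)=q+7/(2\rho)$, every regular vacuum solution
satisfies
\begin{equation}
\fl
0\leq(|y|^2)'\leq 2\Lambda|y|^2,\qquad
(y\cdot A_0^{-1}y)'\leq 2\Lambda\,y\cdot A_0^{-1}y,\qquad |e|\leq|y| .
\label{vac}
\end{equation}
The first relation follows from $y'=[X-S/(2\rho)]y$. For its left half, note
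that $|X_*|\leq 1$ and that the diagonal elements of $\rho X-S/2$ are at
least $1/2$ (for $m=0$ use $I_1(x)\leq xI_0(x)/2$). For the second relation,
put $\tilde w=A_0^{-1}y$. The derivative equals
\[
2y\cdot Zy+\tilde w\cdot(pp^T-\kappa^2S)\tilde w/\rho
\leq(2\|X\|+1/\rho)\,y\cdot A_0^{-1}y ,
\]
because $X$ has the same eigenvalues as $A_0^{1/2}ZA_0^{1/2}$. Finally,
(\ref{sol}) gives $e=\ell\cdot y$ with
$\ell=(\sigma,\,k(\nu^2-m^2)/(\nu\beta^2\rho))$, and $|\ell|\leq 1$ because
$\nu^2-m^2\leq\beta^2\rho^2$.

Let $\tau=s\Lambda(R_N)$, and let $y=Yv$ be the total field for the body
$\mu^-$. We construct from it two trial functions for the body $\mu^+$. We
may assume $\ee_t>1$, since otherwise the three bodies coincide.

The first trial function is $y$ itself. We have $|n|\leq 3|y|$ and
$|\eta|\leq(q+2/\rho)|y|+q\sqrt{\cal K}$. Equation (\ref{fpp}) then gives
\[
\frac{f''}{2}\leq\left(|\eta|+\frac{3|y|}{2\rho}\right)^2+q^2f(1+\mu^-)
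\leq\Lambda^2\left(3f+2{\cal K}+f\mu^-\right).
\]
The function $\Lambda$ decreases and $\rho\Lambda$ increases with $\rho$, so
(\ref{W}) implies $W\Lambda^2\leq\tau^2/(8s)$. Adding the two relations
(\ref{peano}), we get
\[
{\cal J}^+[y]-g^-=M^+-M^-\leq\frac{3}{4}\tau^2M^+
+\frac{1}{2}(\ee_t-1)\tau^2g^- .
\]
Here, ${\cal J}^+[y]$ is not less than either $g^+$ or $M^+$. If
$g^-\leq g^+$, it is also not less than $g^-$. Hence
\begin{equation}
1-\frac{g^-}{g^+}\leq\frac{3}{4}\tau^2+\frac{1}{2}(\ee_t-1)\tau^2 .
\label{t1}
\end{equation}
For $g^->g^+$ this is trivially true.

The second trial function is suited to highly conducting walls. We put
\[
\tilde v(\rho)=\left\{\begin{array}{ll}
v(R_N),&\rho\leq R_N,\\
v(\rho),&R_N\leq\rho\leq R,\\
v(R),&R\leq\rho\leq R+h,\\
v(\rho-h),&\rho\geq R+h .
\end{array}\right.
\]
The contribution of the interval $(R_N,R)$ is unchanged. By the second
relation (\ref{vac}), the shift multiplies the exterior integral of
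${\cal K}$ by at most ${\rm e}^{\tau}$. In the two layers of thickness $h$ at
the edges of $\Sigma$, the function $\tilde y=Y\tilde v$ is a regular vacuum
solution. There ${\cal K}=0$, and $|\tilde y|^2$ is at most ${\rm e}^\tau$
times its value on the adjacent wall. Inserting the vacuum value of $e$ in
(\ref{dens}) shows that the second term of $Q$ has a density of at most
$(\ee_n-1)|\tilde y|^2$. Each layer thus contributes at most
${\rm e}^\tau(1+\vartheta)$ times the term $\lambda f/2$ of the corresponding
half-wall, where $\vartheta=(\ee_n-1)/(\ee_t-1)$. As a result,
$g^+\leq{\rm e}^\tau(1+\vartheta)g^-$, and so
\begin{equation}
1-g^-/g^+\leq\tau+\vartheta .
\label{t2}
\end{equation}

The smaller of the numbers $(\ee_t-1)\tau^2/2$ and $\vartheta$ does not exceed
their geometric mean. Assume that $\ee_n(0)$ is finite. Then (\ref{t1}) and
(\ref{t2}) give, for $\tau<1$,
\begin{equation}
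\fl
1-\frac{g^-}{g^+}\leq\min\left(\gamma\tau,\ \frac{2\ee_t+1}{4}\,\tau^2\right),
\qquad \gamma=1+\sqrt{\frac{\ee_n(0)-1}{2}} .
\label{mode}
\end{equation}
For $\tau\geq 1$ the first bound is trivial and the second is (\ref{t1}).

It remains to sum over the modes. By (\ref{var}), $g^+$ is a sum of squares
of linear functions of $v_0$. By reciprocity, each such function is the
projection on the dipole of some outgoing vacuum mode ${\bf V}$ taken at the
atom. Summation over the orientations gives $|{\bf V}|^2$. The components
$V_z$ and $V_\rho\pm{\rm i}V_\varphi$ are multiples of the Macdonald functions
$K_m$ and $K_{m\pm1}$. Therefore
\begin{equation}
\sum_{\rm orientations}g^+=\sum_{i=m-1}^{m+1}c_iK_i^2(\beta\rho_a),
\qquad c_i\geq 0,
\label{KK}
\end{equation}
where the $c_i$ do not depend on $a$.

Let $D=-\rho_a\partial/\partial a$ and $L_i^2=i^2+\beta^2\rho_a^2$. The Bessel
equation reads $D^2K_i=L_i^2K_i$. It shows that $(DK_i)^2-L_i^2K_i^2$ decreases
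with $a$, and since it vanishes at infinity, it is positive. Hence
\[
D(K_i^2)\geq 2L_iK_i^2,\qquad D^2(K_i^2)\geq 4L_i^2K_i^2 .
\]
For all three values of $i$ we also have $\tau\leq s(2L_i+9)/(2R_N)$. In the
sum over modes, $\tau$ and $\tau^2$ can therefore be replaced by the first
and second powers of $s(D+9)/(2R_N)$. By (\ref{KK}), $G^+$ is completely
monotone in $a$, so its derivatives converge together with it as $\xi\to 0$.

Combining (\ref{mode}) with the bounds on $g^N$ from Section 2, we conclude
that
\begin{equation}
-\Delta\leq 1-\frac{C_3^N}{C_3^+}\leq\Delta+\frac{\gamma s}{2R_N}
\left(\frac{R+a}{a}\,\frac{C_F^+}{C_3^+}+9\right).
\label{err1}
\end{equation}
At each frequency there is also the second-order bound
\begin{equation}
-\Delta\leq 1-\frac{G^N}{G^+}\leq\Delta+\frac{(2\ee_t+1)s^2}{16R_N^2}\,
\frac{(D+9)^2G^+}{G^+}.
\label{err2}
\end{equation}
The right-hand sides contain only quantities calculated for the homogeneous
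shell. The ratio $C_F^+/C_3^+$ is the local exponent of its power law. The
constants in (\ref{err1}) are the same for insulating and metallic walls and
for all $N$ and $T$.

For $R\to\infty$ the right-hand side of (\ref{err1}) is
$\gamma sC_F^+/(2aC_3^+)$, and for $\ee_n=1$ this cannot be improved. Indeed,
ideal-metal plane walls give ${\cal F}^N(a)={\cal F}^+(a+h)$, which attains
the bound to first order in $s/a$.

\section{Dependence of the error on the number of walls for nanotubes of
large radius}

We now consider plane walls, which give the leading term of the PFA. With
$\bar a=a-h$, the Lifshitz formula reads \cite{book}
\begin{equation}
G=\int_\kappa^\infty{\rm d}q\,{\rm e}^{-2q\bar a}
\left[(2q^2-\kappa^2)\,r_{\rm TM}+\kappa^2r_{\rm TE}\right].
\label{lif}
\end{equation}
The reflection coefficients are referred to the outer boundary of $\Sigma$
and are taken to be positive. The arguments of Sections 2 and 3 apply to
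each polarization with $X=q$ and with all curvature terms omitted. They give
\begin{equation}
r^-\leq r^N\leq r^+,\qquad 1-r^N/r^+\leq\gamma qs .
\label{pl0}
\end{equation}

Sharper estimates follow from the transfer matrices. Let
$q_n^2=\kappa^2+(q^2-\kappa^2)/\ee_n$ and define
\begin{eqnarray}
&&{\rm TM}:\qquad x=q_ns,\qquad t=\lambda q_n/2,\qquad
{\rm e}^{b}=q/q_n,\nonumber\\
&&{\rm TE}:\qquad x=qs,\qquad t=\lambda\kappa^2/(2q),\qquad b=0 .
\end{eqnarray}
We normalize $w$ so that $w=y$ for the regular vacuum solution. The transfer
matrix for $(y,w)$ across a layer of thickness $s$ centered on a wall is
\[
\left(\begin{array}{cc}\ch\theta&{\rm e}^{-b}(u-t)\\
{\rm e}^{b}(u+t)&\ch\theta\end{array}\right),\qquad
\begin{array}{l}\ch\theta=\ch x+t\sh x,\\ u=\sh x+t\ch x .\end{array}
\]
In its $N$th power the diagonal elements are $\ch N\theta$, and the others
acquire the factor $\sh N\theta/\sh\theta$. Applying this power to $(1,1)$ and
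forming $r=(w-y)/(w+y)$, we get
\begin{equation}
r^N=\frac{u\sh b+t\ch b}{P},\qquad P=u\ch b+t\sh b+\phi ,
\label{rN}
\end{equation}
where $\phi=\sh\theta\coth N\theta$. For $\ee_n=1$ this is the stack
considered in \cite{KKW}. The coefficient $r^+$ of a homogeneous slab
\cite{BKM05} has the same form, with a denominator $P_+$ and with
\begin{equation}
u_+=x+t,\qquad \phi_+=\theta_+\coth N\theta_+,\qquad
\theta_+^2=x^2+2tx\leq\ee_tq^2s^2 .
\end{equation}

We compare the two expressions term by term. The convexity of
$\ch\sqrt{\omega}$ in $\omega$ gives $\theta\leq\theta_+$, so that
$\theta\coth N\theta\leq\phi_+$. The derivative of $\sh\theta/\theta$ with
respect to $\ch\theta$ is $(\theta\coth\theta-1)/\theta^2\leq 1/3$. Using this
and $x\coth x\leq 1+x^2/3$, we obtain
\[
\phi\leq\frac{\sh x}{x}\left(1+\frac{tx}{3}\right)\phi_+,\qquad
u_+\leq u\leq\frac{\sh x}{x}\left(u_++\frac{tx^2}{3}\right).
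\]
The numerator of $r^N$ is not smaller than that of $r^+$, and
$x/\sh x\geq 1-x^2/6$. Hence
\begin{equation}
1-\frac{r^N}{r^+}\leq\frac{x^2}{6}+\frac{tx\,(x\ch b+\phi_+)}{3P_+}.
\end{equation}
One may now use $x\ch b+\phi_+\leq P_+$. Alternatively, one may use
$t\ch b\leq P_+$ together with $\phi_+\leq 1/N+\theta_+$. The two choices lead
to
\begin{equation}
\fl
0\leq 1-\frac{r^N}{r^+}\leq\min\left[\frac{\ee_t\,q^2s^2}{6},\
\frac{qs}{3N}+\frac{3+2\sqrt{\ee_t}}{6}\,q^2s^2\right].
\label{pl1}
\end{equation}
This relation holds mode by mode. It therefore also covers walls with a
nonlocal response, for which $\ee_t$ depends on the wave vector and the
polarization, provided the slab is given the same $\ee_t$.

For local walls the integration over $q$ can be estimated explicitly. At
fixed $\kappa/q$ and fixed permittivities, the numerator of $r^+$ is
proportional to $q$ and $P_+$ increases with $q$. Moreover, $r^+$ increases
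with the permittivities, and these, like $\alpha$, do not increase with
frequency. At $T=0$ the weight of a given $q$ in ${\cal F}^+$ is therefore
$q^4{\rm e}^{-2q\bar a}$ times a nonincreasing function. Chebyshev's integral
inequality gives $\langle q\rangle\leq 5/(2\bar a)$. From (\ref{pl0}), with
retardation included,
\begin{equation}
0\leq 1-\frac{C_3^N}{C_3^+}\leq\frac{5\gamma s}{2a-s}\qquad(T=0).
\label{pl2}
\end{equation}

In the nonretarded limit the weight at each frequency is
$q^3{\rm e}^{-2q\bar a}$ times a nonincreasing function. Then
$\langle q\rangle\leq 2/\bar a$ and $\langle q^2\rangle\leq 5/\bar a^2$, and
(\ref{pl1}) gives
\begin{equation}
\fl
0\leq 1-\frac{G^N}{G^+}\leq\min\left[\frac{5\ee_t}{6}\frac{s^2}{\bar a^2},\
\frac{2s}{3N\bar a}+\frac{5(3+2\sqrt{\ee_t})}{6}\frac{s^2}{\bar a^2}\right].
\label{pl3}
\end{equation}
At $a=2$, 3 and 10\,nm the first bound is below $0.029\,\ee_t$, $0.013\,\ee_t$
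and $0.001\,\ee_t$, respectively, even for a single wall.

The term of order $s/(Na)$ is really present for the plasma sheets of
\cite{KBM}. Take the nonretarded limit at $T=0$, and then let $a\to\infty$ at
fixed $N$. Here $b=0$, $x=qs$ and $t=Kc^2q/\xi^2$. At fixed $t$ and $x\to 0$,
both coefficients tend to $r_0=Nt/(1+Nt)$, and
\[
P-P_+=\frac{tx}{3N}+O(x^2),\qquad r^+-r^N=\frac{r_0^2\,qs}{3N}+O(x^2).
\]
We rescale $q$ by $1/\bar a$ and $\xi$ by $\omega_N=c\sqrt{NKq}$. The bounds
$r^+\leq r_0$ and (\ref{pl0}) justify passing to the limit under the
integrals, where $\alpha$ becomes $\alpha(0)$. We have
\[
\int_0^\infty r_0\,{\rm d}\xi=\frac{\pi\omega_N}{2},\qquad
\int_0^\infty r_0^2\,{\rm d}\xi=\frac{\pi\omega_N}{4},
\]
and the mean of $q$ with the weight $q^{5/2}{\rm e}^{-2q\bar a}$ is
$7/(4\bar a)$. Thus,
\begin{equation}
1-\frac{C_3^N}{C_3^+}=\frac{7s}{24Na}\,[1+o(1)].
\label{asy}
\end{equation}

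The same calculation applies to the slab of thickness $(N-1)s$, with $N$
replaced by $N-1$ in $r_0$. Denoting its coefficient by $\tilde C_3$, we find
\begin{equation}
\tilde C_3/C_3^N\to\sqrt{1-1/N}.
\label{old}
\end{equation}
This is a deficit of 29\% for two walls and 18\% for three. If $\ee_t(0)$ and
$\ee_n(0)$ are finite, then $r^+\approx N(u_+\sh b+t\ch b)$ at small $q$, and
the limit is $1-1/N$. In both cases the error remains finite however large
$a/s$ becomes. It could not be isolated in \cite{KBM}, where the sheet and
the shell were described by unrelated response functions.

\section{Conclusions and discussion}

We have turned the numerical observation of \cite{KBM} into inequalities
that need neither the PFA nor a particular dispersion law. The free energy
of an atom near an $N$-walled nanotube lies between those for two macroscopic
shells, up to the factors $1\pm 5s^2/(16R_N^2)$. The error of the homogeneous
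shell is bounded by (\ref{err1}) and (\ref{err2}) at any radius, and by
(\ref{pl2}) and (\ref{pl3}) for plane walls.

These results show that no minimum number of walls is required. A
permittivity may be used even for one wall, provided the shell has the
thickness $Ns$ and $s$ is small compared with the separation and the inner
radius. For plane plasma sheets, additional walls reduce the leading error
in proportion to $1/N$. The thickness $(N-1)s$ leaves the finite error
(\ref{old}).

The constants in (\ref{err1}) and (\ref{err2}) are crude for radii of a few
nanometers, and we have not bounded the exponent $C_F^+/C_3^+$ in advance at
a finite radius. For such nanotubes it is better to evaluate the two ends of
the interval (\ref{main}). The bounds concern the free energy and are not
claimed for the force. They compare discrete and continuous bodies made of
the same material, and so do not test whether the optical data of graphite
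describe an isolated wall. We have assumed identical walls with an isotropic
tangential response and no tunneling between them. Chirality, spatial
dispersion on curved walls, and the short-range forces relevant to the
absorption problem of \cite{KBM} remain outside this treatment.

\end{document}
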